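\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ud}{\mathrm{d}}
\def\Exp{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Recurrence and angular asymptotics for multi-dimensional random walks
with asymptotically zero random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nearest-neighbour random walk on $\Z^d$ ($d\ge2$) whose transition
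probabilities at $x$ differ from those of a homogeneous zero-drift walk by
$\|x\|^{-\beta}$ times an i.i.d.\ random vector. We determine its recurrence and
angular behaviour for every $\beta>0$ and every bounded law of the perturbation,
with no symmetry assumption. The law determines an order
$m\in\{1,2,\ldots,\infty\}$, and the phase transition is at $\beta=1/m$. Above
this value the walk is diffusive, and is recurrent exactly when $d=2$. At this
value it is transient but visits every cone. Below it the walk is super-diffusive
and has a limiting direction. For a centred random drift along a fixed axis, with
non-zero third moment, the critical exponent is $1/5$. We also show that if
$\|x\|^{-\beta}$ is replaced by a small constant $\eps$ and $m<\infty$, then the
walk is ballistic, with velocity asymptotic to an explicit vector times $\eps^m$.
\end{abstract}

\section{Introduction}

For a non-homogeneous random walk whose mean drift at $x$ vanishes as
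$\|x\|\to\infty$, the basic question is how fast the drift must decay for the walk
to behave as if it had none. For recurrence the critical size is $\|x\|^{-1}$, as
has been known since the work of Lamperti \cite{lamp}. MacPhee, Menshikov and Wade
\cite{mmw} proved that the same size is critical for angular behaviour on $\Z^d$,
$d\ge2$. With drift $O(\|x\|^{-1})$ the walk visits every cone, whereas an outward
drift of size $\|x\|^{-\beta}$, $\beta<1$, gives it a limiting direction.

In this paper we answer the same question when the drift field is \emph{random}.
The transition probabilities at $x$ are those of a zero-drift walk plus
$\|x\|^{-\beta}\chi_x$, where the $\chi_x$ are independent. A model of this kind
with $\beta=1$ is Example 5 of \cite{mmw}, where its recurrence classification is
posed as an open problem. For $\beta<1$ the local drifts are far larger than
$\|x\|^{-1}$ but may point in conflicting directions, and neither theorem of
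\cite{mmw} applies. One might expect that only the mean of the drift matters.
This is false. A walk that returns to a site meets the same drift again, and these
repetitions generate a systematic drift at a higher order in $\|x\|^{-\beta}$. As
$\beta$ decreases, arbitrarily high orders have to be controlled.

Our results are as follows.
\begin{itemize}
\item[(i)] The law of the perturbation determines an order $m$ and, if $m<\infty$,
a vector $v_m\neq0$. After a random change of coordinates that is asymptotically
the identity, the \emph{one-step} drift of the walk is $\|x\|^{-\beta m}v_m$ up to
a negligible error (Theorem \ref{thm1}).
\item[(ii)] Consequently the phase transition is at $\beta=1/m$, and we describe
all three phases (Theorem \ref{thm2}). We also solve the recurrence problem of
\cite{mmw} for identically distributed environments (Theorem \ref{thm5}).
\item[(iii)] The usual random walk in an i.i.d.\ environment, with a perturbation
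of small constant size $\eps$, is ballistic whenever $m<\infty$, and its velocity
is $\eps^mv_m+o(\eps^m)$ (Theorem \ref{thm3}).
\end{itemize}

We next describe the closest earlier work. On the half-line, asymptotically zero
random perturbations were analysed by Menshikov and Wade \cite{mw}, using the
explicit formulae available for birth-and-death chains. In higher dimensions the
literature mostly concerns perturbations of constant size $\eps$. For $d\ge3$, and
under symmetry assumptions which force all our coefficients to vanish, diffusive
behaviour was established by Bricmont and Kupiainen \cite{bk}; see also
\cite{sz,bb}. Without symmetry, formal weak-disorder expansions go back to Derrida
and Luck \cite{dl}. Sabot \cite{sabot} proved an expansion of the velocity when the
mean local drift is at least of order $\eps$, which in our setting is the case
$m=1$. Sznitman \cite{szn03} proved ballisticity for perturbations of simple random
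walk with mean local drift at least $\eps^{5/2-\eta}$ ($d=3$) or $\eps^{3-\eta}$
($d\ge4$). His criterion was refined in \cite{rs,fr}, and velocity estimates in
that regime are in \cite{lrss}. These results on ballisticity all need a non-zero
mean local drift. The examples known to us of ballistic walks with zero mean local
drift are those of Bolthausen, Sznitman and Zeitouni \cite{bsz}, which have
$d\ge7$ and a special product structure. Theorem \ref{thm3} gives simple examples
in every dimension $d\ge2$, together with their speed.

Section \ref{descr} defines the model and the order $m$. The main theorems are in
Section \ref{results} and examples in Section \ref{examples}. Section \ref{open}
comments on the method and lists some open problems, and Section \ref{outline}
is a guide to the proofs.

\section{Model, results, and discussion}

\subsection{Description of the model}\label{descr}

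Let $d\ge2$. We write $\|\cdot\|$ for the Euclidean norm, $\hat x=x/\|x\|$, $\Sph$
for the unit sphere, $B(x,s)$ for an open ball, and
$\U=\{\pm e_1,\ldots,\pm e_d\}$. A \emph{cone} is a set
$\W(u;\alpha)=\{x\neq0:u\cdot\hat x>\cos\alpha\}$ with $u\in\Sph$ and
$\alpha\in(0,\pi)$. We make two standing assumptions.

\begin{itemize}
\item[(A1)] $p$ is a probability vector on $\U$ with $p(e)=p(-e)>0$ for all $e$.
\item[(A2)] The variables $\sigma_x$, $x\in\Z^d$, are i.i.d., with values in some
measurable space. The real measurable function $\chi(u,\sigma,e)$, where $u\in\Sph$
and $e\in\U$, satisfies $\sum_e\chi(u,\sigma,e)=0$. It is bounded and smooth in
$u$, and each of its $u$-derivatives is bounded uniformly in $\sigma$.
\end{itemize}

The main case is that in which $\chi$ does not depend on $u$. We then call the
perturbation \emph{direction-free}. Dependence on $u$ is allowed so that radial
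drift fields are included.

Fix $\beta>0$. The walk $\Xi=(\xi_t)_{t\ge0}$ jumps from $x$ to $x+e$ with
probability $\omega_x(e)>0$, where, outside a fixed finite set,
\begin{equation}\label{model}
\omega_x(e)=p(e)+\|x\|^{-\beta}\chi(\hat x,\sigma_x,e).
\end{equation}
We use $\Pr,\Exp$ for the environment, and $P_x,E_x$ for the walk started at $x$ in
a given environment. Put
\[
Lf(x)=\sum_{e\in\U}\omega_x(e)\big(f(x+e)-f(x)\big),\qquad
\Sigma=\sum_{e\in\U}p(e)\,ee^{\top},
\]
and let $L_0$ be the operator $L$ with $p$ in place of $\omega_x$.

We now define the coefficients of the effective drift. The function
\begin{equation}\label{gdef}
g(y)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
\frac{\cos(\theta\cdot y)-1}{1-\sum_ep(e)\cos(\theta\cdot e)}\,\ud\theta
\qquad(y\in\Z^d)
\end{equation}
is even and satisfies $L_0g=-\1_{\{0\}}$. Freeze $u\in\Sph$ and write
$\chi_x(e)=\chi(u,\sigma_x,e)$. Set
\begin{gather}
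\mu_x=\sum_e\chi_x(e)\,e,\qquad
K(x,y)=\sum_e\chi_x(e)\big(g(x+e-y)-g(x-y)\big),\label{Kdef}\\
W_j(x_1,\ldots,x_j)=K(x_1,x_2)\cdots K(x_{j-1},x_j)\,\mu_{x_j}.\label{Wdef}
\end{gather}
We call $W_j$ a \emph{chain} of length $j$, and the pairs $(x_i,x_{i+1})$ its
\emph{links}. Fix a smooth radial function $\zeta:\R^d\to[0,1]$ with $\zeta(y)=1$
for $\|y\|\le1/2$ and $\zeta(y)=0$ for $\|y\|\ge1$. With $S$ running through the
powers of $2$, define
\begin{equation}\label{vdef}
Z_S(x)=\prod_{i=1}^{j-1}\zeta\Big(\frac{x_i-x_{i+1}}S\Big),\qquad
v_j(u)=\lim_{S\to\infty}\sum_{x\in(\Z^d)^j:\,x_1=0}Z_S(x)\,\Exp W_j(x).
\end{equation}
Thus $v_1=\Exp\mu_0$.

\begin{proposition}\label{prop}
If $v_1,\ldots,v_{j-1}$ exist and vanish identically, then $v_j$ exists, is smooth
on $\Sph$, and does not depend on $\zeta$.
\end{proposition}

The \emph{order} $m$ of the perturbation is the least $j$ with $v_j\not\equiv0$,
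and $m=\infty$ if there is no such $j$. It does not depend on $\beta$. The
\emph{effective drift} is
\[
b(x)=\begin{cases}\|x\|^{-\beta m}v_m(\hat x)&\text{if }\beta m\le1,\\
0&\text{if }\beta m>1,\end{cases}
\qquad\text{and we put}\quad\gamma=\min\{\beta m,1\}.
\]

\subsection{Main results}\label{results}

The first theorem removes the randomness from the drift field.

\begin{theorem}\label{thm1}
There is $\delta>0$ such that, for $\Pr$-a.e.\ environment, there is a map
$\Phi:\Z^d\to\R^d$ satisfying, as $\|x\|\to\infty$,
\begin{align}
\Phi(x+e)-\Phi(x)&=e+O(\|x\|^{-\delta})\qquad(e\in\U),\label{nf1}\\
E_x\big[\Phi(\xi_1)-\Phi(\xi_0)\big]&=b(x)+O(\|x\|^{-\gamma-\delta}).\label{nf2}
\end{align}
\end{theorem}

These estimates hold at every distant site, with no averaging in space or time.
The process $\Phi(\xi_t)$ can therefore be studied by Lyapunov functions, and this
yields the phase diagram.

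\begin{theorem}\label{thm2}
Suppose that the perturbation is direction-free. For $\Pr$-a.e.\ environment and
every starting point the following hold.
\begin{itemize}
\item[(i)] If $\beta m>1$, then $\Xi$ is recurrent for $d=2$ and transient for
$d\ge3$, and a.s.\ visits every cone infinitely often. Moreover
$(n^{-1/2}\xi_{\lfloor nt\rfloor})_{t\ge0}$ converges in law to Brownian motion
with covariance $\Sigma$.
\item[(ii)] If $\beta m=1$, then $\Xi$ is transient for every $d\ge2$, and a.s.\
visits every cone infinitely often.
\item[(iii)] If $\beta m<1$, then a.s.
\[
\lim_{t\to\infty}\frac{\xi_t}{t^{1/(1+\beta m)}}
=\big((1+\beta m)\|v_m\|\big)^{1/(1+\beta m)}\,\hat v_m .
\]
\end{itemize}
Part (i), and the statement about cones in part (ii), hold also when $\chi$ depends
on the direction.
\end{theorem}

The third theorem concerns the i.i.d.\ environment
\begin{equation}\label{iid}
\omega_x(e)=p(e)+\eps\chi(\sigma_x,e)\qquad(x\in\Z^d).
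\end{equation}

\begin{theorem}\label{thm3}
Let $d\ge2$, and let the perturbation be direction-free with $m<\infty$. For all
small $\eps>0$, the walk in the environment (\ref{iid}) satisfies
$\xi_t/t\to v(\eps)$ a.s., where $v(\eps)\neq0$ is deterministic and
\[
v(\eps)=\eps^mv_m+O(\eps^{m+1/3})\qquad(\eps\to0).
\]
\end{theorem}

For $m=1$ this follows, with a better error term, from \cite{sabot}.

\subsection{Examples and comments}\label{examples}

\subsubsection*{Example 1: The first two orders.}
If $\Exp\mu_0\neq0$ then $m=1$, and the critical exponent is that of \cite{mmw}. If
$\Exp\mu_0=0$, only $x_2=x_1$ contributes to $v_2$, so
$v_2=\Exp[\mu_0\sum_e\chi_0(e)g(e)]$. This vanishes when $p$ is uniform, because
$g$ is then constant on $\U$.

\subsubsection*{Example 2: Symmetric perturbations.}
Suppose that, for each $u$, the vectors $(\chi_0(e))_e$ and $(\chi_0(-e))_e$ have
the same law. The substitution $x\mapsto-x$ in (\ref{vdef}) shows that every $v_j$
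vanishes. So Theorem \ref{thm2}(i) applies for all $\beta>0$. In particular the
planar walk is recurrent, however small $\beta$ is.

\subsubsection*{Example 3: Centred random drift.}
Let $\chi_x(e)=\eta_x\cdot e$, where the $\eta_x\in\R^d$ are i.i.d., bounded and
centred. This is the form of the perturbation in \cite[Example 5]{mmw}. Here
$\mu_x=2\eta_x$ and $K(x,y)=\eta_x\cdot k(x-y)$, where
$k_i(y)=g(y+e_i)-g(y-e_i)$. The function $k$ is odd, so $k(0)=0$. Hence
$\Exp W_j(x)=0$ unless consecutive sites of $x$ differ and each site occurs at
least twice.

There is no such $x$ for $j\le3$. For $j=4$ the only pattern is $(0,y,0,y)$, whose
contribution is odd in $y$, so $v_4=0$. For $j=5$ the only pattern is
$(0,y,0,y,0)$, and
\begin{equation}\label{v5}
v_5=2\sum_{y\in\Z^d}\Exp\big[(\eta_0\cdot k(y))^2\big]\,
\Exp\big[(\eta_0\cdot k(y))^2\,\eta_0\big].
\end{equation}
The series converges absolutely, since $k(y)=O(\|y\|^{1-d})$. If
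$\eta_x=\sigma_xu$, with $\sigma_x$ real and $u\in\Sph$, then
\begin{equation}\label{v5b}
v_5=2\,\Exp[\sigma_0^2]\,\Exp[\sigma_0^3]\sum_y(u\cdot k(y))^4\;u .
\end{equation}
The sum is positive, because $u\cdot k$ has a non-zero Fourier transform. So if
$\Exp[\sigma_0^3]\neq0$ the critical exponent is $\beta=1/5$. In the environment
(\ref{iid}) the same perturbation gives a speed of order $\eps^5$, although
$\Exp\omega_x=p$.

\subsubsection*{Example 4: Centred radial drift.}
Take $\chi(u,\sigma,e)=\sigma\,u\cdot e$, with $\sigma_0$ real, bounded and
centred. The drift at $x$ is $2\sigma_x\|x\|^{-\beta}\hat x$. This is a randomized
centrally biased walk, whose bias is zero on average.

\begin{theorem}\label{thm4}
In Example 4 let $\beta<1/5$. For $\Pr$-a.e.\ environment,
\begin{itemize}
\item[(i)] if $\Exp[\sigma_0^3]<0$, then $\Xi$ is positive-recurrent;
\item[(ii)] if $\Exp[\sigma_0^3]>0$, then $\Xi$ is transient and $\hat\xi_t$
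converges a.s.
\end{itemize}
\end{theorem}

For $\beta>1/5$ this walk is covered by Theorem \ref{thm2}(i).

\subsubsection*{Example 5: The problem of MacPhee, Menshikov and Wade.}
In \cite[Example 5]{mmw} the exponent is $\beta=1$ and the unperturbed walk is
itself random. Outside a finite set,
\begin{equation}\label{mmwmodel}
\omega_x(\pm e_i)=\frac1{4d}+\frac{Y^x_i}4\pm\frac{\eta^x_i}{\|x\|}.
\end{equation}
Here the $Y^x$ are random probability vectors, the $\eta^x\in\R^d$ are bounded and
identically distributed, and all these variables are independent. All transition
probabilities are positive.

\begin{theorem}\label{thm5}
Suppose that the $Y^x$ are identically distributed. For $\Pr$-a.e.\ environment the
walk (\ref{mmwmodel}) is recurrent if $d=2$ and $\Exp\eta^0=0$, and transient in
all other cases.
\end{theorem}

In \cite{mmw} the law of $Y^x$ may also vary with $x$. That would include arbitrary
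deterministic fields $Y$, and we do not treat it.

\subsection{Further remarks and open problems}\label{open}

Several general ideas in the proofs are borrowed. Correcting the coordinates so as
to remove a drift is standard in homogenization \cite{kozlov}. Our bounds for
chains use an induction on the order, in which one sums over scales and subtracts a
local term. This is in the spirit of Polchinski's approach to renormalization
\cite{pol} and of Duch's work on stochastic equations \cite{duch}. Chains with a
different kernel occur in Bourgain's study of divergence-form operators
\cite{bourgain}. Section \ref{kalikow} is a version for boxes of Kalikow's
single-site argument \cite{kalikow}, which is also the basis of \cite{sabot}. An
inductive control of traps over scales, in a different form from that of Section
\ref{traps}, appears in \cite{sz}.

We do not know which finite values $m$ can take, nor how to characterize the laws
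with $m=\infty$. Theorem \ref{thm3} says nothing about those laws. We expect an
analogue of Theorem \ref{thm2} for the random background of (\ref{mmwmodel}) with
$\beta<1$, but our proof uses the smoothness of $g$. We have not studied the
scaling limit at $\beta m=1$.

\subsection{Paper outline}\label{outline}

Section \ref{prelim} collects some tools. Section \ref{prf1} contains the main
estimate and the proofs of Proposition \ref{prop} and Theorem \ref{thm1}. Section
\ref{prf2} proves Theorems \ref{thm2}, \ref{thm4} and \ref{thm5}. Section
\ref{prf3}, which is independent of Section \ref{prf2}, proves Theorem \ref{thm3}.

\section{Preliminaries}\label{prelim}

Positive constants $c,C$ may change from line to line. We use the following
standard criteria \cite[Theorems 2.2.1--2.2.3]{fmm}.

\begin{lemma}\label{foster}
Let $f:\Z^d\to(0,\infty)$ satisfy $Lf\le0$ outside a finite set. If $f\to\infty$
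at infinity then $\Xi$ is recurrent, and if $f\to0$ then $\Xi$ is transient. If
$Lf\le-1$ outside a finite set then $\Xi$ is positive-recurrent.
\end{lemma}

A set of functions in $C_c^\infty$ is \emph{bounded} if their supports lie in one
compact set and their derivatives of each order are uniformly bounded. Fix
$\varpi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\Z^d}\varpi(y-n)=1$ for all $y$.
Then $\sum_{x\in\Z^d}\varpi(x/S)=S^d$ for each integer $S\ge1$.

\begin{lemma}\label{kernel}
The function $g$ has a smooth extension to $\R^d$ with the following properties.
Put $g_r(y)=\zeta(y/r)(g(y)-g(re_1))$ for $r\ge4$, and $g_\infty=g$. Uniformly in
$r\in[4,\infty]$,
\begin{equation}\label{gbound}
|\partial^\alpha g_r(y)|\le C_\alpha(1+\|y\|)^{2-d-|\alpha|}\qquad(|\alpha|\ge1).
\end{equation}
For finite $r$, the function $\pi_r=\1_{\{0\}}+L_0g_r$ on $\Z^d$ has total sum $1$,
and $\pi_r(y)=r^{-d}F_r(y/r)$ with $F_r$ in a bounded subset of $C_c^\infty(\R^d)$.
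\end{lemma}

\proof
In (\ref{gdef}), integrate over $\R^d$ against $\varpi(\theta/2\pi)$. By
periodicity this does not change the values on $\Z^d$. For $|\alpha|\ge1$,
$\partial^\alpha g$ is now the real part of the Fourier transform of a compactly
supported function, smooth away from $0$, whose derivatives of order $l$ are
$O(\|\theta\|^{|\alpha|-2-l})$. Split this function smoothly into dyadic pieces. By
integration by parts, the piece with $\|\theta\|\asymp2^{-i}$ contributes
$O(2^{-i(d+|\alpha|-2)}(1+2^{-i}\|y\|)^{-l})$ for every $l$. Summing over $i$ gives
(\ref{gbound}) for $r=\infty$. For finite $r$ use Leibniz's rule and the bound
$|g(y)-g(re_1)|\le Cr^{2-d}$ on $r/2\le\|y\|\le r$.

We have $\sum L_0g_r=0$ because $g_r$ has compact support. Since $\pi_r(y)=0$ for
$\|y\|\le r/4$, on the lattice $\pi_r(y)=(1-\zeta(4y/r))L_0g_r(y)$. As $L_0$ is a
combination of second differences, the last claim follows from (\ref{gbound}).
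\qed

For a family of random variables $X$ and positive numbers $Y$, indexed by a scale
$R\ge1$ and other parameters, we write
\[
X\prec Y\quad\text{if}\quad\|X\|_{L^q(\Pr)}\le C_{q,\eta}R^{\eta}\,Y
\ \text{ for all }q<\infty,\ \eta>0 .
\]
Such bounds may be multiplied, by H\"older's inequality, and summed over
$O(1+\log R)$ scales.

\begin{lemma}\label{tools}
\begin{itemize}
\item[(i)] Let $H(y',y'')$ range over a bounded subset of $C_c^\infty$. Then
$H=\sum_lc_lH_l'(y')H_l''(y'')$, where $\sum_l|c_l|\le C$ and all $H'_l,H''_l$ lie
in fixed bounded subsets of $C_c^\infty$.
\item[(ii)] Let $f_S$ be deterministic smooth functions on $\R^d$ or on a fixed
interval, with $\sup|f_S|\prec S^a$. Suppose that every derivative of $f_S$ is
$O(S^{a'})$, with $a'$ independent of its order. Then every derivative of $f_S$ is
$\prec S^a$.
\item[(iii)] If $X_1,\ldots,X_n$ are independent and centred, and $q\ge2$, then
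$\|\sum X_i\|_{L^q}\le C_qn^{1/2}\max_i\|X_i\|_{L^q}$.
\end{itemize}
\end{lemma}

\proof
(i) Expand $H$ in a Fourier series on a large cube, and multiply by fixed cutoffs in
$y'$ and $y''$ that equal $1$ on the supports. The coefficients are bounded by a
single positive, rapidly decreasing sequence $h_l$. Put a factor $h_l^{1/3}$ into
each of the two cut-off exponentials. These then form bounded sets, and
$|c_l|\le h_l^{1/3}$.

(ii) Take $n$ large in the Landau--Kolmogorov inequality
\[
\|D^lf\|_\infty\le C_n\big(\|f\|_\infty+\|f\|_\infty^{1-l/n}\|D^nf\|_\infty^{l/n}\big).
\]

(iii) This follows from the Marcinkiewicz--Zygmund and Minkowski inequalities.
\qed

\section{The effective drift: proof of Theorem \ref{thm1}}\label{prf1}

\subsection{Outline of the proof}

We build $\Phi$ from finitely many terms of a perturbation series, whose $j$th term
is a sum of chains of length $j$. Estimating such a sum by absolute values, in a
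region of diameter $R$, loses a factor $R$ at each link. We show that the true loss
is at most one factor $R$ for every $m$ vertices.

We classify chains by the length $S$ of their longest link. Along that link the
kernel is smooth on scale $S$, so the chain factorizes into two shorter chains, and
induction applies. It remains to add the contributions of $(R/S)^d$ boxes. Their
fluctuations are small by independence; this is where $d\ge2$ is essential. Their
means, summed over $S$, reproduce the coefficient $v_j$, which vanishes for $j<m$.

\subsection{Estimates for chains}

In this subsection $\chi(z,\sigma,e)$ is defined for $z\in\R^d$. It is bounded, and
so is each of its $z$-derivatives, uniformly in $\sigma$. Given $z\in\R^d$,
$\lambda\ge0$ and $r\in[4,\infty]$, put
\[
\chi_x(e)=\chi(z+\lambda x,\sigma_x,e),
\]
and define $\mu_x$, $K$ and $W_j$ by (\ref{Kdef})--(\ref{Wdef}) with $g_r$ in place
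of $g$. Define $v_j(z)$ by (\ref{vdef}) with $\lambda=0$ and $r=\infty$.

A \emph{chain of type $\iota=0$} is a coordinate of $W_j$. A \emph{chain of type
$\iota=1$} is obtained from (\ref{Wdef}) on replacing $\mu_{x_j}$ by
$\chi_{x_j}(e)$ for some $e$. Write
\[
\langle W,F\rangle_R=\sum_{x\in(\Z^d)^j}W(x)F(x/R),\qquad
g_r^e(x)=g_r(e-x_1)-g_r(-x_1).
\]

\begin{lemma}\label{chains}
Let $m\ge1$ be an integer such that $v_1,\ldots,v_{m-1}$ exist and vanish
identically, and put $\nu_j=\lfloor j/m\rfloor$. Then $v_m$ exists and is smooth
with bounded derivatives. For every chain $W$ of length $j$ and type $\iota$, and
every $e\in\U$,
\begin{align}
\langle W,F\rangle_R&\prec R^{d-1+\iota+\nu_j},\label{ch1}\\
\langle g_r^eW,F\rangle_R&\prec R^{\iota+\nu_j}.\label{ch2}
\end{align}
If $j\le m$, then also
\begin{equation}\label{ch3}
\langle W_j,F\rangle_R-\sum_{y\in\Z^d}v_j(z+\lambda y)F(y/R,\ldots,y/R)\prec R^{d-1}.
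\end{equation}
For each $j$, these bounds are uniform over $R\ge1$ and $z\in\R^d$, bounded values
of $\lambda R$ and $R/r$, and $F$ in a bounded subset of $C_c^\infty((\R^d)^j)$.
\end{lemma}

\proof
We use induction on $j$, assuming (\ref{ch1}) and (\ref{ch2}) for all shorter
chains. Put $D_1=Z_1$ and $D_S=Z_S-Z_{S/2}$ for $S=2,4,8,\ldots$. If $j=1$ then
$D_S=0$ for $S\ge2$, so the argument below also starts the induction.

\medskip\noindent\emph{Step 1: cutting a long link.} Let $\nu=0$ if $j\le m$, and
$\nu=\nu_j$ otherwise. We claim that, for $H$ in a bounded set and for bounded
$\lambda S$ and $S/r$,
\begin{equation}\label{cut}
\langle WD_S,H\rangle_S\prec S^{d-1+\iota+\nu}.
\end{equation}
For $S=1$ the left side is a sum of boundedly many bounded terms. For $S\ge2$,
writing $y_l=x_l-x_{l+1}$, we have
\begin{equation}\label{tele}
D_S=\sum_{i=1}^{j-1}\big(\zeta(y_i/S)-\zeta(2y_i/S)\big)
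\prod_{l<i}\zeta(2y_l/S)\prod_{l>i}\zeta(y_l/S).
\end{equation}
The $i$th term is supported on $S/4\le\|y_i\|\le S$. In that term write
\[
K(x_i,x_{i+1})=\mu_{x_i}\cdot\nabla g_r(y_i)+\sum_e\chi_{x_i}(e)h_e(y_i),
\]
where $h_e(y)=g_r(y+e)-g_r(y)-e\cdot\nabla g_r(y)$. By (\ref{gbound}), the functions
$S^{d-1}(\nabla g_r)(S\,\cdot)$ and $S^dh_e(S\,\cdot)$ have uniformly bounded
derivatives of each order on $\{1/4\le\|y\|\le1\}$. So the contribution of the
$i$th term is a sum of boundedly many expressions
\[
S^{1-d-\iota'}\sum_xW'(x_1,\ldots,x_i)\,W''(x_{i+1},\ldots,x_j)\,\tilde H(x/S).
\]
Here $W'$ is a chain of type $\iota'\in\{0,1\}$, $W''$ is a chain of type $\iota$,
and $\tilde H$ is deterministic and lies in a bounded set. By Lemma \ref{tools}(i)
and the induction hypothesis, each such expression is
\[
\prec S^{1-d-\iota'}\cdot S^{d-1+\iota'+\nu_i}\cdot S^{d-1+\iota+\nu_{j-i}}.
\]
This uses H\"older's inequality, and no independence of $W'$ and $W''$. Since
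$\nu_i+\nu_{j-i}\le\nu$, (\ref{cut}) follows.

\medskip\noindent\emph{Step 2: summing over boxes.} Choose a power of two
$S_*\asymp R$ such that $Z_{S_*}=1$ on the support of $F(\cdot/R)$. Then
\begin{gather}
\langle W,F\rangle_R=\sum_{S\le S_*}S^{-d}\sum_{y\in\Z^d}I(S,y),\label{boxes}\\
I(S,y)=\sum_xW(x)D_S(x)\,\varpi\Big(\frac{x_1-y}S\Big)F(x/R).\nonumber
\end{gather}
Only $O(R^d)$ values of $y$ contribute, and in $I(S,y)$ all the $x_i$ are within
$CS$ of $y$. Translating $y$ to the origin replaces $z$ by $z+\lambda y$ and
preserves the law of $(\sigma_x)$. Hence (\ref{cut}) gives
$I(S,y)\prec S^{d-1+\iota+\nu}$, and
\[
\langle W,F\rangle_R\prec\sum_{S\le S_*}R^dS^{\iota+\nu_j-1}.
\]
This proves (\ref{ch1}) whenever $\iota+\nu_j\ge1$. The remaining case is
$\iota=0$, $j<m$. It follows from (\ref{ch3}), which we prove next.

\medskip\noindent\emph{Step 3: cancellation.} Let $j\le m$ and $W=W_j$, so that
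$I(S,y)\prec S^{d-1}$. The variable $I(S,y)$ depends only on the $\sigma_x$ within
distance $CS$ of $y$. Split the relevant $y$ into $O(S^d)$ classes, each indexing
$O((R/S)^d)$ independent variables. By Lemma \ref{tools}(iii), and because $d\ge2$,
\begin{equation}\label{fluct}
S^{-d}\sum_y\big(I(S,y)-\Exp I(S,y)\big)\prec(R/S)^{d/2}S^{d-1}\le CR^{d-1}.
\end{equation}

To evaluate $\Exp I(S,y)$ we make two replacements. First replace $F(x/R)$ by the
constant $F_y=F(y/R,\ldots,y/R)$. In the variables $(x_i-y)/S$, the difference is
$S/R$ times a function whose derivatives of each order are uniformly bounded on the
relevant compact set. By (\ref{cut}) the error is $\prec(S/R)S^{d-1}$.

Second, we freeze the law of the environment. Let $f(t)$ be the expectation of
$\sum_xW_j(x)D_S(x)\varpi((x_1-y)/S)$ when
\[
\chi_x(e)=\chi\big(z+\lambda y+t(x-y)/S,\sigma_x,e\big).
\]
The value we need is $f(\lambda S)$. On a fixed bounded interval containing $0$ and
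$\lambda S$, (\ref{cut}) gives $f\prec S^{d-1}$. Every derivative of $f$ is
$O(S^{dj})$, being a sum of $O(S^{dj})$ bounded terms. Lemma \ref{tools}(ii) gives
$f'\prec S^{d-1}$, and so $f(\lambda S)-f(0)\prec(S/R)S^{d-1}$.

By translation invariance $f(0)=S^dw_S(z+\lambda y)$, where
\[
w_S(z)=\sum_{x:\,x_1=0}D_S(x)\,\Exp W_j(x),\quad\text{computed with }\lambda=0 .
\]
Combining the two replacements with (\ref{boxes}) and (\ref{fluct}), we obtain
\begin{equation}\label{almost}
\langle W_j,F\rangle_R-\sum_yF_y\sum_{S\le S_*}w_S(z+\lambda y)\prec R^{d-1}.
\end{equation}

The bound on $f(0)$ shows that $w_S\prec S^{-1}$ uniformly in $z$. By Lemma
\ref{tools}(ii) the same holds for every derivative of $w_S$. When $r=\infty$ this
is valid for all $S$, and the partial sums of $\sum_Sw_S$ are the sums in
(\ref{vdef}). Thus $v_j$ exists and is smooth with bounded derivatives. For finite
$r$, the function $w_S$ is the same as for $r=\infty$ if $S\le r/4$. Since
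$\min\{S_*,r/4\}\ge cR$, we get $\sum_{S\le S_*}w_S-v_j\prec R^{-1}$. Now
(\ref{ch3}) follows from (\ref{almost}).

\medskip\noindent\emph{Step 4: proof of (\ref{ch2}).} Add a vertex $x_0=0$, and
include the link $(x_0,x_1)$ in $Z_S$, $D_S$ and (\ref{tele}). On the support of
$D_S$ all vertices are now within $jS$ of the origin, so no sum over boxes is
needed. The term $S=1$ is bounded. Let $2\le S\le CR$.

If the long link is $(x_0,x_1)$, then $S^{d-1}g_r^e$ can be absorbed into the test
function, by (\ref{gbound}). The bound (\ref{ch1}), now known for length $j$, shows
that this term is $\prec S^{1-d}S^{d-1+\iota+\nu_j}$. If the long link is
$(x_i,x_{i+1})$ with $i\ge1$, cut it as in Step 1. Using (\ref{ch2}) for the first
factor and (\ref{ch1}) for the second, we get the bound
\[
S^{1-d-\iota'}\cdot S^{\iota'+\nu_i}\cdot S^{d-1+\iota+\nu_{j-i}}\le S^{\iota+\nu_j}.
\]
Summing over $S$ completes the induction.
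\qed

To apply the lemma to the function in (A2), we use
\begin{equation}\label{ext}
\tilde\chi(z,\sigma,e)=\psi(z)\|z\|^{-\beta}\chi(\hat z,\sigma,e),
\end{equation}
where $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equals $1$ on
$\{1/8\le\|z\|\le2\}$. Its coefficients are
$\tilde v_j(z)=\psi(z)^j\|z\|^{-\beta j}v_j(\hat z)$.

\medskip\noindent\textbf{Proof of Proposition \ref{prop}.}
Apply Lemma \ref{chains} to (\ref{ext}) with $m=j$. This gives existence and
smoothness. With $\lambda=0$, $r=\infty$ and $z=u$, (\ref{ch3}) shows that
$R^{-d}\Exp\langle W_j,F\rangle_R\to v_j(u)\int F(y,\ldots,y)\,\ud y$. The left
side does not involve $\zeta$.
\qed

\subsection{The change of coordinates}\label{coords}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
If $m=\infty$, replace it by any integer $m$ with $\beta m>1$. Let
$\delta=\min\{\beta,1\}/4$, so that $\gamma\ge4\delta$. Fix an integer $n>m$ with
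$\lceil n/m\rceil\delta\ge1$. Let $\vartheta(y)=\zeta(y)-\zeta(2y)$, which is
supported in $\{1/4\le\|y\|\le1\}$. Write $V=L-L_0$, and let
$\mu(x)=\sum_e\omega_x(e)e$ be the drift of the walk.

For $N$ a large power of $2$, put
\[
\eps=N^{-\beta},\qquad r=N^{\gamma-2\delta},\qquad
\theta=\max\{\eps,\eps^mr\}\le N^{-2\delta}.
\]
Note that $\eps^jr^{\nu_j}\le\theta^{\lceil j/m\rceil}$ for all $j$. With $*$
denoting convolution on $\Z^d$, define
\begin{equation}\label{series}
f_1(x)=\vartheta(x/N)\mu(x),\qquad f_{j+1}=V(g_r*f_j),\qquad
\phi_N=\sum_{j=1}^ng_r*f_j .
\end{equation}
Since $r=o(N)$, for large $N$ all these functions and their increments are
supported in $\{N/8\le\|x\|\le2N\}$. As $L_0(g_r*f)=\pi_r*f-f$, the sum telescopes:
\begin{equation}\label{identity}
f_1+L\phi_N=\sum_{j=1}^n\pi_r*f_j+f_{n+1}.
\end{equation}

With $\chi_x(e)=\tilde\chi(x/N,\sigma_x,e)$ we have
\[
f_j(x_1)=\eps^j\sum_{x_2,\ldots,x_j}W_j(x_1,\ldots,x_j)\,\vartheta(x_j/N),
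\]
and links longer than $r+1$ do not contribute. Fix $x$ and translate it to the
origin. Then $(\pi_r*f_j)(x)$ has the form $\eps^jr^{-d}\langle W_j,F\rangle_r$, and
the increment of $g_r*f_j$ from $x$ to $x+e$ has the form
$\eps^j\langle g_r^eW_j,F'\rangle_r$. After multiplication by a fixed cutoff, which
does not affect the sums, $F$ and $F'$ lie in bounded sets. Lemma \ref{chains}, with
$z=x/N$, $\lambda=1/N$ and $R=r$, gives, uniformly in $x$,
\begin{gather}
\phi_N(x+e)-\phi_N(x)\prec\theta,\qquad f_{n+1}(x)\prec\theta^{\lceil n/m\rceil},
\label{est1}\\
(\pi_r*f_j)(x)\prec\eps^jr^{\nu_j-1}\le
\begin{cases}\eps/r&(j<m),\\ \eps^m\theta&(j>m),\end{cases}\label{est2}\\
(\pi_r*f_m)(x)-\eps^m\sum_y\pi_r(x-y)(\vartheta\tilde v_m)(y/N)\prec\eps/r.
\label{est3}
\end{gather}
By Lemma \ref{kernel} and the smoothness of $\tilde v_m$, the subtracted term in
(\ref{est3}) equals $\vartheta(x/N)\|x\|^{-\beta m}v_m(\hat x)+O(\eps^mr/N)$. Each
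of $\eps/r$, $\eps^m\theta$, $\eps^mr/N$ and $\theta^{\lceil n/m\rceil}$ is at most
$N^{-\gamma-2\delta}$.

Now use Markov's inequality with a high moment, a union bound over $O(N^d)$ sites,
and the Borel--Cantelli lemma. Almost surely, for all large $N$ and all $x$, the
increments of $\phi_N$ are at most $N^{-\delta}$ and
\[
\big\|\vartheta(x/N)\big(\mu(x)-\|x\|^{-\beta m}v_m(\hat x)\big)+L\phi_N(x)\big\|
\le N^{-\gamma-\delta}.
\]
Set $\Phi(x)=x+\sum_{N\ge N_0}\phi_N(x)$, with $N_0$ large. For large $\|x\|$ only
boundedly many $N$ contribute, all comparable to $\|x\|$, and
$\sum_N\vartheta(x/N)=1$. This gives (\ref{nf1}) and (\ref{nf2}). If $\beta m>1$, we
decrease $\delta$ so that the term $\|x\|^{-\beta m}v_m(\hat x)$ joins the error.
\qed

\section{Recurrence and limiting direction: proof of Theorem \ref{thm2}}\label{prf2}

\subsection{Overview and notation}

Fix an environment as in Theorem \ref{thm1}, with $\delta<\min\{\beta,1\}$, and put
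$X_t=\Phi(\xi_t)$. Summing (\ref{nf1}) along a lattice path gives
$\Phi(x)=x+O(\|x\|^{1-\delta})$. So $X$ has bounded increments. Given $\xi_t=x$, and
with $y=\Phi(x)$, the next increment has mean $b(y)+O(\|y\|^{-\gamma-\delta})$ and
second-moment matrix $\Sigma+O(\|y\|^{-\delta})$. Let
\[
\LL=\tfrac12\sum_{i,l}\Sigma_{il}\partial_i\partial_l+b\cdot\nabla,\qquad
\|y\|_\Sigma=(y\cdot\Sigma^{-1}y)^{1/2}.
\]
Suppose that $\beta m\ge1$, and that $D^lF(y)=O(\|y\|^{q-l})$ for $l=1,2,3$.
Taylor's theorem gives
\begin{equation}\label{taylor}
L(F\circ\Phi)(x)=\LL F(y)+O(\|y\|^{q-2-\delta}).
\end{equation}
In this case it therefore suffices to find Lyapunov functions for $\LL$. Only their
values far from the origin matter. For $\beta m<1$ the drift dominates and we argue
directly.

\subsection{The case $\beta m>1$}

Here $b=0$. For $d=2$ take $F=\log\log\|y\|_\Sigma$, for which
$\LL F=-\frac12(\|y\|_\Sigma\log\|y\|_\Sigma)^{-2}$. For $d\ge3$ take
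$F=\|y\|_\Sigma^{-1/2}$, for which $\LL F\le-c\|y\|^{-5/2}$. The recurrence
classification follows from (\ref{taylor}) and Lemma \ref{foster}.

For the invariance principle, note that $L\|\Phi\|^2$ is bounded, so
$E_x\|X_t\|^2\le Ct$ for $t\ge1$. Let $f=\max\{\|\Phi\|_\Sigma^{1-\delta},M\}$, with
$M$ large. By (\ref{taylor}), $Lf(x)\ge c\|x\|^{-1-\delta}$ where $f>M$. At the
finitely many other sites $f$ is minimal, so $Lf\ge0$. A visit to one of these sites
is followed, with probability bounded below and after a fixed number of steps, by a
visit to a fixed site where $f>M$. Hence
\[
E_x\sum_{s<t}(1+\|\xi_s\|)^{-1-\delta}\le CE_xf(\xi_{t+C})\le Ct^{(1-\delta)/2}.
\]
So the compensator of $X$ has total variation $o(t^{1/2})$ on $[0,t]$, in $L^1$.
The same bound shows that the time spent in any finite set is $o(t)$, so the
predictable covariance of the martingale part is $t\Sigma+o(t)$ in $L^1$. The
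martingale functional central limit theorem now applies to $X$. It transfers to
$\xi$ because $\Phi(x)-x=o(\|x\|)$.

\subsection{Visits to cones when $\beta m\ge1$}

If $\Xi$ is recurrent it visits every site infinitely often, so suppose that it is
transient. Fix a cone $\W(u;\alpha)$ and let $h(y)=u\cdot\hat y$. On the compact set
$\Sph\setminus\W(u;\alpha/2)$ the gradient of $h$ vanishes only at $-u$. There the
Hessian is non-negative and non-zero, so $\LL h(-u)>0$. For large $A$ the bounded
function $F=e^{Ah}$ therefore satisfies
\[
\LL F=Ae^{Ah}\big(\LL h+\tfrac A2\nabla h\cdot\Sigma\nabla h\big)\ge c\|y\|^{-2}
\quad\text{outside }\W(u;\alpha/2).
\]
Fix $t_0$, and let $\tau$ be the first time $t\ge t_0$ at which $\xi_t$ lies in
$\W(u;\alpha)$ or in a large fixed ball. By (\ref{taylor}),
$E_x\sum_{t_0\le t<\tau}\|X_t\|^{-2}<\infty$. The increments of $\log\|X_t\|$ have
conditional mean and variance $O(\|X_t\|^{-2})$. Hence $\log\|X_t\|$ has a finite
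limit a.s.\ on $\{\tau=\infty\}$. By transience this event is null, and $t_0$ was
arbitrary.

\subsection{Transience when $\beta m=1$}\label{critical}

Here $b(y)=v/\|y\|$ with $v\neq0$ constant. After a linear change of variables,
$\LL=\frac12\Delta+f\partial_1$, where $f$ is smooth, positive, even and homogeneous
of degree $-1$. On functions of $\hat y$, the operator $\|y\|^2\LL$ acts as an
elliptic operator on $\Sph$. It has a unique invariant probability measure
$\varrho$, whose density is smooth and positive. Put
\[
\lambda_*=\int_\Sph\LL\log\|y\|\,\ud\varrho .
\]
By the Fredholm alternative there is a smooth $h$ on $\Sph$ such that
$F_0=\log\|y\|+h(\hat y)$ satisfies $\LL F_0=\lambda_*\|y\|^{-2}$. If
$\lambda_*>0$, then for small $q>0$ the function $F=e^{-qF_0}$ satisfies
$\LL F\le-c\|y\|^{-2-q}$. Transience then follows from (\ref{taylor}) and Lemma
\ref{foster}. It remains to show that $\lambda_*>0$.

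Let $d=2$, with polar angle $\varphi$, and regard $f$ as a function on the circle.
The angular operator is $\frac12\partial_\varphi^2-f\sin\varphi\,\partial_\varphi$.
Put $U(\varphi)=\int_0^\varphi f(s)\sin s\,\ud s$. Since $f$ has period $\pi$, we
have $U(\varphi+\pi)=U(\pi)-U(\varphi)$. So $U$ has period $2\pi$, and $\varrho$ has
density proportional to $e^{-2U}$. Thus $\lambda_*$ is a positive multiple of
\[
\int_0^{2\pi}f\cos\varphi\;e^{-2U}\ud\varphi
=2e^{-U(\pi)}\int_0^\pi\cot\varphi\,\sinh\big(U(\pi)-2U(\varphi)\big)\,\ud U(\varphi).
\]
The function $U$ is strictly increasing on $[0,\pi]$. Let $U(\varphi_0)=U(\pi)/2$.
The hyperbolic sine has integral zero against $\ud U$, so we may replace
$\cot\varphi$ by $\cot\varphi-\cot\varphi_0$. The integrand is then positive for
$\varphi\neq\varphi_0$.

Let $d\ge3$, and write $y=(y_1,y')$. For $\eta\in(0,1)$ put
$\mathcal N=(\eta^2y_1^2+\|y'\|^2)^{1/2}$. Since $\log\mathcal N-\log\|y\|$ is a
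smooth function of $\hat y$, we have
$\lambda_*=\int\LL\log\mathcal N\,\ud\varrho$. On $\Sph$, both
$|\partial_1\log\mathcal N|$ and $|\partial_1^2\log\mathcal N|$ are at most
$\eta^2/\mathcal N^2\le1$. Their integrals therefore tend to $0$ with $\eta$, by
dominated convergence. Also
\[
\Delta_{y'}\log\mathcal N=\frac{d-3}{\mathcal N^2}+\frac{2\eta^2y_1^2}{\mathcal N^4}.
\]
For $d\ge4$ this is at least $1$ on $\Sph$. For $d=3$ it is non-negative, and at
least $c\eta^{-2}$ on $\Sph\cap\{\|y'\|\le\eta\}$, a set of measure at least
$c\eta^2$. Letting $\eta\to0$ gives $\lambda_*>0$.

\subsection{The case $\beta m<1$}

Write $v=v_m$, and recall that $\gamma=\beta m$. Decompose
\[
X_t=X_0+M_t+\sum_{s<t}L\Phi(\xi_s),\qquad\text{and put}\quad
A_t=\sum_{s<t}(1+\|X_s\|)^{-\gamma}.
\]
The martingale $M$ has bounded increments. Fix $q\in(1/2,1/(1+\gamma))$. By Azuma's
inequality, $J=\sup_{t\ge1}t^{-q}\|M_t\|$ is a.s.\ finite, and there is $J_0$ such
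that $P_x[J\le J_0]\ge1/2$ for all $x$. For $s\le t$ we have
$\|X_s\|\le\|X_0\|+Jt^q+CA_t$, and so
$A_t\ge t(1+\|X_0\|+Jt^q+CA_t)^{-\gamma}$. Consequently
\begin{equation}\label{Alow}
A_t\ge ct^{1/(1+\gamma)}\quad\text{whenever}\quad
t^{1/(1+\gamma)}\ge1+\|X_0\|+Jt^q .
\end{equation}

Start the walk at a site nearest to $R\hat v$, with $R$ large. Up to and including
its first visit to a certain fixed ball,
\[
X_t\cdot\hat v\ge X_0\cdot\hat v-Jt^q+\tfrac12\|v\|A_t .
\]
On $\{J\le J_0\}$ the right side is always at least $R/2$. Indeed $J_0t^q=o(R)$ for
$t\le(3R)^{1+\gamma}$, and (\ref{Alow}) applies for larger $t$. So on this event the
ball is never visited, and $\Xi$ is transient.

Now take any starting point. Transience, (\ref{nf2}) and (\ref{Alow}) give
$X_t=A_t(v+o(1))$ a.s. Hence $A_{t+1}-A_t\sim(\|v\|A_t)^{-\gamma}$, and so
$A_t^{1+\gamma}\sim(1+\gamma)\|v\|^{-\gamma}t$. This proves part (iii) and completes
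the proof of Theorem \ref{thm2}.
\qed

\subsection{Proofs of Theorems \ref{thm4} and \ref{thm5}}

\noindent\textbf{Proof of Theorem \ref{thm4}.}
By (\ref{v5b}), $\gamma=5\beta<1$ and $b(y)=\kappa(\hat y)\|y\|^{-\gamma}\hat y$,
where $\kappa$ is continuous and has the strict sign of $\Exp[\sigma_0^3]$. If
$\kappa<0$, then $L\|\Phi\|^2\le-c\|x\|^{1-\gamma}$ for large $\|x\|$, and Lemma
\ref{foster} gives (i).

Let $\kappa>0$ and $q=\min\{\delta,1-\gamma\}$. Taylor's theorem gives
$L\|\Phi\|^{-q}\le-c\|x\|^{-1-\gamma-q}$ for large $\|x\|$. So $\Xi$ is transient,
and $\sum_t(1+\|X_t\|)^{-1-\gamma-q}$ has finite mean. Since $b$ is radial, the
increments of $\hat X_t$ have conditional mean
$O(\|X_t\|^{-1-\gamma-\delta}+\|X_t\|^{-2})$. Their conditional variance is
$O(\|X_t\|^{-2})$. Both are summable, so $\hat X_t$ converges, and hence so does
$\hat\xi_t$.
\qed

\noindent\textbf{Proof of Theorem \ref{thm5}.}
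Let $E^0_x$ refer to the walk (\ref{mmwmodel}) with the terms $\eta^x_i/\|x\|$
deleted. This is a uniformly elliptic balanced walk. Its environment, seen from the
particle, has a unique invariant probability $\mathbb Q$ equivalent to $\Pr$
\cite{lawler}. We use \cite[Theorem 1.2]{gpt}: there is $a>0$ such that, if
$\psi_x$ is a fixed bounded function of the environment at $x$, then
\begin{equation}\label{gpt}
\Pr\Big[\Big|\frac1t\sum_{s<t}E_x^0\psi_{\xi_s}-\Exp_{\mathbb Q}\psi_0\Big|
\ge Ct^{-a}\Big]\le Ce^{-c\sqrt t}.
\end{equation}
In \cite{gpt} a site carries a positive diagonal matrix, which is divided by its
trace to give the transition probabilities. We may take the trace to be $\eta^x_i$
plus a large constant, so (\ref{gpt}) applies to $\psi_x=\eta_i^x$ as well as to
$\psi_x=Y_i^x$. The product of the invariant measure for $Y$ with the law of $\eta$
is invariant. Hence $\Exp_{\mathbb Q}\eta^0=\Exp\eta^0$.

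Take $t=t(x)=\lceil\|x\|^{1/4}\rceil$. By the Borel--Cantelli lemma, a.s.\ the events
in (\ref{gpt}) occur for only finitely many $x$. Over $t$ steps from $x$, the two
walks can be coupled to agree except with probability $O(t/\|x\|)$. Write the mean
displacement as the expected sum of the local drifts $2\eta^{\xi_s}/\|\xi_s\|$, and
use the martingale property of the balanced walk for the second moments. We find
that, for some $\delta>0$ and a constant positive definite matrix $\bar\Sigma$,
\begin{align*}
E_x[\xi_t-x]&=t\big(2\|x\|^{-1}\Exp\eta^0+O(\|x\|^{-1-\delta})\big),\\
E_x[(\xi_t-x)(\xi_t-x)^\top]&=t\big(\bar\Sigma+O(\|x\|^{-\delta})\big).
\end{align*}
Also $\|\xi_t-x\|^3\le Ct\|x\|^{1/2}$. Let $\LL$ have covariance $\bar\Sigma$ and
drift $2\|x\|^{-1}\Exp\eta^0$. For $F$ as in (\ref{taylor}), and $\delta\le1/2$, we
get
\[
E_xF(\xi_t)-F(x)=t\big(\LL F(x)+O(\|x\|^{q-2-\delta})\big).
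\]

Consider the chain that moves from $x$ by $t(x)$ steps of $\Xi$. The Lyapunov
functions found above for $\beta m>1$ (if $\Exp\eta^0=0$) and in Section
\ref{critical} (if $\Exp\eta^0\neq0$) are superharmonic for this chain outside a
ball. If $d=2$ and $\Exp\eta^0=0$, it a.s.\ enters that ball from every starting
point, so $\Xi$ is recurrent. Otherwise, from a distant starting point it avoids a
large ball for ever with positive probability. Since $t(x)<\|x\|$ outside that ball,
$\Xi$ then never visits the origin, and so it is transient.
\qed

\section{Velocity at low disorder: proof of Theorem \ref{thm3}}\label{prf3}

\subsection{Overview and notation}

In the environment (\ref{iid}) the change of coordinates fails on a set of sites of
very small but positive density. Ballisticity still follows from a finite-box
criterion. To find the velocity we must also show that the walk spends little time
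at the exceptional sites, and for this we need a bound on the strength of traps.

Repeat the construction (\ref{series}) with $\vartheta\equiv1$, $r=\eps^{1/2-m}$ and
$\lceil n/m\rceil\ge2m+1$. Call the result $\phi$, and put $\Phi(x)=x+\phi(x)$.
Lemma \ref{chains} applies with $\chi$ independent of $z$ and $\lambda=0$. Thus
(\ref{identity})--(\ref{est3}) hold with $\theta=\eps^{1/2}$ and with subtracted term
$\eps^mv_m$. Call $x$ \emph{good} if
\[
\max_e\|\phi(x+e)-\phi(x)\|\le\eps^{1/3}\quad\text{and}\quad
\|L\Phi(x)-\eps^mv_m\|\le\eps^{m+1/3},
\]
and \emph{bad} otherwise. The two left-hand sides are $\prec\eps^{1/2}$ and
$\prec\eps^{m+1/2}$, so
\begin{equation}\label{bad}
\Pr[x\text{ is bad}]=O(\eps^M)\quad\text{for every }M.
\end{equation}
This event depends only on the environment within distance
$\rho=\lceil(n+1)(r+1)\rceil$ of $x$, and $\rho\eps^m\le C\eps^{1/2}$. Directly from
(\ref{series}), $\|\phi\|+\|L\Phi\|\le\eps^{-C_0}$ everywhere, for a constant $C_0$.
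Throughout, $\eps$ is small, and $\omega_x(e)\ge\kappa_0=\min_ep(e)/2$.

\subsection{Ballisticity}

We use the criterion of Berger, Drewitz and Ram\'irez \cite{bdr}. Let
$l_1,\ldots,l_d$ be an orthonormal basis, and let $N$ be an even integer exceeding a
constant that depends on $d$ and $\kappa_0$. Consider the box
\[
\mathcal B=\{y:\ -N/2<y\cdot l_1<N,\ |y\cdot l_i|<25N^3\ (i\ge2)\}.
\]
Suppose that, from every $x$ with $N/3\le x\cdot l_1<N$ and $|x\cdot l_i|<N^3$
($i\ge2$), the averaged probability of leaving $\mathcal B$ other than through its
front face is less than $N^{-(15d+6)}$. Then Sznitman's condition $(T')$ holds. By
\cite{szn02}, $\xi_t/t$ then converges a.s.\ to a deterministic non-zero limit.

Take $l_1=\hat v_m$ and $N\asymp\eps^{-(C_0+2m+1)}$. By (\ref{bad}), the probability
that $\mathcal B$ contains a bad site is smaller than any fixed power of $1/N$. If
there is no such site, then inside $\mathcal B$ the process $\Phi(\xi_t)\cdot l_1$
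has increments bounded by $2$ and drift at least $c\eps^m$. By Azuma's inequality,
its stopped martingale part stays in $[-N/4,N/4]$ up to time
$\lceil N^{3/2}\rceil$, except with probability $2e^{-c\sqrt N}$. Now
$\eps^mN^{3/2}/N\to\infty$ and $\|\phi\|=o(N)$, and the sides of $\mathcal B$ cannot
be reached in that time. So on this event the walk leaves through the front face.
The criterion therefore holds for small $\eps$, and $v(\eps)\neq0$ exists.

\subsection{Estimates for traps}\label{traps}

Let $A=[-\rho,\rho]^d\cap\Z^d$, and define $H\ge1$ by
\[
1/H=\min_{x\neq x'\in A}
P_x[\Xi\text{ hits $x'$ before returning to $x$ or leaving }A].
\]
The variable $H$ depends only on the environment in $A$. We prove the following.

\begin{lemma}\label{Hlem}
There is $C$ such that $\Exp[H^2]\le\eps^{-C}$ for all small $\eps$.
\end{lemma}

Let $s_0$ be a large fixed integer. For an integer $s\ge s_0$, tile $\Z^d$ by cubes
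of side $s$, which we call $s$-cubes. Let $T(y,s)$ be the exit time from $B(y,s)$.
The \emph{cost} of an $s$-cube $Q$ is
\[
\mathsf c(Q)=-\log\min_{y\in Q}\inf_{u\in\Sph}
P_y\big[\|\xi_{T(y,s)}-y-su\|\le s/10\big].
\]
By following a lattice path along the ray we see that $\mathsf c(Q)\le Cs$. The
cost depends only on the environment in the block of $3^d$ cubes centred on $Q$.
Splitting the cubes into $3^d$ classes and using H\"older's inequality, we get, for
any finite family $\mathcal F$ of $s$-cubes and any $a>0$,
\begin{equation}\label{holder}
\Exp\exp\Big(3^{-d}a\sum_{Q\in\mathcal F}\mathsf c(Q)\Big)
\le\big(\Exp e^{a\mathsf c(Q)}\big)^{|\mathcal F|}.
\end{equation}

We shall \emph{steer} the walk along a segment $I=[w,w']$, starting from $w$, as
follows. While the walk is more than $2s$ from $w'$, aim at the point of $I$ at
distance $s$ from its current position, on the side of $w'$. Each success leaves the
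walk within $s/10$ of $I$ and at least $s/2$ further along. So each cube is used
boundedly often. Hence, with probability at least
\begin{equation}\label{steer}
\exp\Big(-C_d\sum_{Q:\ \mathrm{dist}(Q,I)\le s}\mathsf c(Q)\Big),
\end{equation}
the walk comes within $2s$ of $w'$ without leaving the $2s$-neighbourhood of $I$.
Here and below $C_d$ depends only on $d$.

\begin{lemma}\label{lanes}
There is an integer $\Lambda=\Lambda(d)\ge2$ such that, for $s\ge s_0$, every
$\Lambda s$-cube $Q'$ satisfies $\mathsf c(Q')\le\frac123^{-d}\mathcal C$. Here
$\mathcal C$ is the total cost of the $s$-cubes within distance $2\Lambda s$ of $Q'$.
\end{lemma}

\proof
Put $s'=\Lambda s$. Fix $y\in Q'$, $u\in\Sph$ and a large integer $k$. Take $k$
concentric shells about $y$, each of thickness $C_1ks$, separated so that no
$s$-cube meets two of them. They fit inside $B(y,s'/2)$ if $\Lambda$ is large in
terms of $k$ and $C_1$. The cubes meeting one of these shells have total cost at
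most $\mathcal C/k$. Let the walk run freely until it first crosses the middle
sphere of that shell, at a site $w$.

Choose $k$ rays from $w$, with pairwise angles at least $1/(C_dk)$, which cross
$\partial B(y,s')$ within $s'/20$ of $y+s'u$. End each ray at distance $s'+3s$ from
$y$. A cube within distance $s$ of two of the rays meets $B(w,C_dks)$. This ball
lies in the shell if $C_1=C_1(d)$ is large. So the cubes within distance $s$ of some
ray have total cost at most $2\mathcal C/k$.

Steer along that ray. It crosses $\partial B(y,s')$ at an angle bounded below,
because $\|w-y\|\le s'/2$. So the walk leaves $B(y,s')$ within $C_ds\le s'/20$ of the
crossing point. By (\ref{steer}), $\mathsf c(Q')\le C_d\mathcal C/k$. Choose first
$k$ and then $\Lambda$.
\qed

\begin{lemma}\label{expmom}
For each $a>0$ there is $C(a)$ such that, for all small $\eps$ and all cubes $Q$ of
side $s_i=s_0\Lambda^i\le\rho$, we have $\Exp e^{a\mathsf c(Q)}\le C(a)$.
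\end{lemma}

\proof
We first bound the cost in the absence of bad sites. Given $u\in\Sph$, solve
$\sum\Sigma_{il}\partial_i\partial_lh=1$ in the unit ball with smooth boundary
values. Take these equal to $-1$ outside $B(u,1/20)$, and so large near $u$ that
$h(0)\ge1$. Extend $h$ smoothly beyond the ball. Its $C^3$ norm can be bounded
uniformly in $u$.

Suppose that $s_0\le s\le\rho$ and that all sites of $B(y,s)$ are good. Up to time
$T(y,s)$, the process $(\Phi(\xi_t)-\Phi(y))/s$ is within $C\eps^{1/3}$ of
$(\xi_t-y)/s$. The increments of $h$ along it have conditional mean
\[
s^{-2}\big(\tfrac12+O(s\eps^m+\eps^{1/3}+s^{-1})\big)\ge0,
\]
if $s_0$ is large and $\eps$ small. At time $T(y,s)$ the value of $h$ is negative
unless the exit point is within $s/10$ of $y+su$. By optional stopping, that event
has probability at least $1/\sup h$. So, by (\ref{bad}), there is a constant $c_0$
such that $\Pr[\mathsf c(Q)>c_0]\le\eps^2$ for all cubes with side in $[s_0,\rho]$.

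Let $z_i=\Exp e^{a\mathsf c(Q)}$ for an $s_i$-cube $Q$. Then $z_0\le e^{Cas_0}$. By
Lemma \ref{lanes} and (\ref{holder}), an $s_{i+1}$-cube $Q'$ satisfies
$\Exp e^{2a\mathsf c(Q')}\le z_i^{C_d}$. If $s_{i+1}\le\rho$, the Cauchy--Schwarz
inequality gives
\[
z_{i+1}\le e^{ac_0}+\eps z_i^{C_d}.
\]
For small $\eps$, induction yields $z_i\le e^{Cas_0}+e^{ac_0}+1$.
\qed

\noindent\textbf{Proof of Lemma \ref{Hlem}.}
Fix $x\neq x'$ in $A$, and let $C_2$ be a large constant. If $\|x-x'\|\le10C_2$, the
probability in the definition of $H$ is bounded below by ellipticity. Otherwise we
join $x$ to $x'$ by a chain of balls.

Let $O=(-\rho,\rho)^d\setminus\{x,x'\}$ and $\ell(y)=\mathrm{dist}(y,O^c)$. Take a
maximal set of points $y\in O$ for which the balls $B(y,\ell(y)/100)$ are disjoint.
The balls $B(y,\ell(y)/40)$ cover $O$, and each ball $B(y,\ell(y)/2)$ meets at most
$C_d$ others. Follow the broken line $[x,0]\cup[0,x']$ from its last exit from
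$B(x,C_2)$ to its next entry into $B(x',C_2)$. Along it, by convexity of the cube,
$\ell(y)\ge d^{-1/2}\min\{\|y-x\|,\|y-x'\|\}$.

From the covering balls that meet this curve we therefore obtain distinct centres
$y_1,\ldots,y_J$, with $J\le C\log\rho$. Writing $\ell_i=\ell(y_i)$, they satisfy
\[
\|y_{i+1}-y_i\|\le\ell_i/10,\quad\ell_i\ge100ds_0,\quad
\|y_1-x\|\le2C_2,\quad\|y_J-x'\|\le2C_2 .
\]

Move from $x$ to a site nearest to $y_1$ along a shortest lattice path. At stage
$i$, steer from the current position to $y_{i+1}$, using the largest scale
$s\in\{s_0,s_1,\ldots\}$ with $s\le\ell_i/(100d)$. During this stage the walk stays
in $B(y_i,\ell_i/4)\subset O$. Finally move to $x'$ along a shortest lattice path.
This trajectory stays in $A$ and does not return to $x$. By (\ref{steer}) it has
probability at least $c\exp(-C_d\sum_i\mathcal C_i)$, where $\mathcal C_i$ is the
total cost of the cubes of the $i$th scale used that meet $B(y_i,\ell_i/4)$.

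Each $\mathcal C_i$ involves at most $C_d$ cubes and depends only on the environment
in $B(y_i,\ell_i/2)$. So the $\mathcal C_i$ split into $C_d$ classes of independent
variables. H\"older's inequality, (\ref{holder}) and Lemma \ref{expmom}, with $a$
large in terms of $d$, give
\[
\Exp\exp\Big(2C_d\sum_i\mathcal C_i\Big)\le C^J\le\rho^{C}.
\]
Summing over the $O(\rho^{2d})$ pairs $x,x'$ completes the proof.
\qed

\subsection{Time spent at bad sites}\label{kalikow}

\noindent\textbf{Proof of Theorem \ref{thm3}.}
Kill the walk with probability $1-q$ at each step, and let
$G(y)=\sum_{t\ge0}q^tP_0[\xi_t=y]$. Fix $y$. Let $A_y=y+A$, let $\bar A_y$ consist of
$A_y$ and its neighbours, and let $H_y$ be the corresponding translate of $H$. Let
$\mathrm{esc}(x)$ be the probability that the killed walk from $x$ does not visit
$\bar A_y$ at any positive time. Decomposing at the last visit gives
\[
\Gamma_y:=\frac{P_0[\text{the killed walk visits }\bar A_y]}
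{\sum_{x\in\bar A_y}\mathrm{esc}(x)}
=\frac{\sum_{x\in\bar A_y}G(x)\,\mathrm{esc}(x)}{\sum_{x\in\bar A_y}\mathrm{esc}(x)}.
\]
For $x\in A_y$ we have $\mathrm{esc}(x)=1-q$. So the first expression does not
involve the environment in $A_y$. Hence $\Gamma_y$ is independent of the pair formed
by $H_y$ and the event that $y$ is bad.

For fixed $\eps$, ellipticity gives deterministic bounds on $H$ and on the mean exit
time from $A$. So the following holds in every environment once $q$ is close enough
to $1$. For $x\neq x'$ in $A_y$, a visit of the killed walk to $x$ is followed, with
probability at least $1/(2H_y)$, by a visit to $x'$ before any return to $x$. Thus
$G(x')\ge G(x)/(2H_y)$. Also $G(x')\ge q\kappa_0G(x)$ for any neighbours $x,x'$.
The second expression for $\Gamma_y$ now gives
\[
\Gamma_y/(CH_y)\le G(y)\le CH_y\Gamma_y .
\]
By independence and Jensen's inequality, $\Exp G(y)\ge\Exp\Gamma_y/(C\,\Exp H)$.
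Therefore
\begin{equation}\label{occup}
\Exp\big[G(y)\1_{\{y\text{ bad}\}}\big]
\le C\,\Exp\Gamma_y\,\Exp\big[H_y\1_{\{y\text{ bad}\}}\big]
\le C\,\Exp[H^2]\,\Pr[y\text{ bad}]^{1/2}\,\Exp G(y).
\end{equation}
By Lemma \ref{Hlem} and (\ref{bad}), the factor multiplying $\Exp G(y)$ is
$O(\eps^M)$ for every $M$, uniformly in $y$ and in $q$ near $1$.

Finally, $\sum_{s<t}E_0L\Phi(\xi_s)=E_0\Phi(\xi_t)-\Phi(0)$. Since $\phi$ is bounded
and $\|\xi_t\|\le t$, the sequence $\Exp E_0L\Phi(\xi_s)$ has Ces\`aro limit
$v(\eps)$. It has the same Abel limit, so
\[
v(\eps)=\lim_{q\uparrow1}(1-q)\sum_y\Exp\big[G(y)L\Phi(y)\big].
\]
The weights $(1-q)G(y)$ sum to $1$. At good sites $L\Phi$ is within $\eps^{m+1/3}$
of $\eps^mv_m$. By (\ref{occup}), bad sites contribute an error $O(\eps^{M-C_0})$ for
every $M$. Hence $v(\eps)=\eps^mv_m+O(\eps^{m+1/3})$.
\qed

\begin{thebibliography}{99}

\bibitem{bb} E. Baur and E. Bolthausen, Exit laws from large balls of (an)isotropic
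random walks in random environment, {\em Ann. Probab.} {\bf 43} (2015) 2859--2948.

\bibitem{bdr} N. Berger, A. Drewitz, and A.F. Ram\'irez, Effective polynomial
ballisticity conditions for random walk in random environment,
{\em Comm. Pure Appl. Math.} {\bf 67} (2014) 1947--1973.

\bibitem{bsz} E. Bolthausen, A.-S. Sznitman, and O. Zeitouni, Cut points and
diffusive random walks in random environment,
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39} (2003) 527--555.

\bibitem{bourgain} J. Bourgain, On a homogenization problem,
{\em J. Stat. Phys.} {\bf 172} (2018) 314--320.

\bibitem{bk} J. Bricmont and A. Kupiainen, Random walks in asymmetric random
environments, {\em Comm. Math. Phys.} {\bf 142} (1991) 345--420.

\bibitem{dl} B. Derrida and J.M. Luck, Diffusion on a random lattice: weak-disorder
expansion in arbitrary dimension, {\em Phys. Rev. B} {\bf 28} (1983) 7183.

\bibitem{duch} P. Duch, Flow equation approach to singular stochastic PDEs,
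\texttt{arXiv:2109.11380}.

\bibitem{fmm} G. Fayolle, V.A. Malyshev, and M.V. Menshikov, Topics in the
Constructive Theory of Countable Markov Chains, Cambridge University Press, 1995.

\bibitem{fr} R. Fukushima and A.F. Ram\'irez, New high-dimensional examples of
ballistic random walks in random environment, \texttt{arXiv:1902.08920}.

\bibitem{gpt} X. Guo, J. Peterson, and H.V. Tran, Quantitative homogenization in a
balanced random environment, {\em Electron. J. Probab.} {\bf 27} (2022);
\texttt{arXiv:1903.12151}.

\bibitem{kalikow} S.A. Kalikow, Generalized random walk in a random environment,
{\em Ann. Probab.} {\bf 9} (1981) 753--768.

\bibitem{kozlov} S.M. Kozlov, The method of averaging and walks in inhomogeneous
environments, {\em Russian Math. Surveys} {\bf 40} (1985) 73--145.

\bibitem{lamp} J. Lamperti, Criteria for the recurrence or transience of stochastic
process I, {\em J. Math. Anal. Appl.} {\bf 1} (1960) 314--330.

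\bibitem{lrss} C. Laurent, A.F. Ram\'irez, C. Sabot, and S. Saglietti, Velocity
estimates for symmetric random walks at low ballistic disorder,
\texttt{arXiv:1701.06308}.

\bibitem{lawler} G.F. Lawler, Weak convergence of a random walk in a random
environment, {\em Comm. Math. Phys.} {\bf 87} (1982) 81--87.

\bibitem{mmw} I.M. MacPhee, M.V. Menshikov, and A.R. Wade, Angular asymptotics for
multi-dimensional non-homogeneous random walks with asymptotically zero drift,
\texttt{arXiv:0910.1772}.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Random walk in random environment with
asymptotically zero perturbation, {\em J. Eur. Math. Soc.} {\bf 8} (2006) 491--513.

\bibitem{pol} J. Polchinski, Renormalization and effective Lagrangians,
{\em Nuclear Phys. B} {\bf 231} (1984) 269--295.

\bibitem{rs} A.F. Ram\'irez and S. Saglietti, New examples of ballistic RWRE in the
low disorder regime, \texttt{arXiv:1808.01523}.

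\bibitem{sabot} C. Sabot, Ballistic random walks in random environment at low
disorder, {\em Ann. Probab.} {\bf 32} (2004) 2996--3023.

\bibitem{szn02} A.-S. Sznitman, An effective criterion for ballistic behavior of
random walks in random environment, {\em Probab. Theory Relat. Fields} {\bf 122}
(2002) 509--544.

\bibitem{szn03} A.-S. Sznitman, On new examples of ballistic random walks in random
environment, {\em Ann. Probab.} {\bf 31} (2003) 285--322.

\bibitem{sz} A.-S. Sznitman and O. Zeitouni, An invariance principle for isotropic
diffusions in random environment, {\em Invent. Math.} {\bf 164} (2006) 455--567.

\end{thebibliography}
\end{document}
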